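\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\gamma}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\smallskip\noindent{\em Proof.}\quad}
\numberwithin{equation}{section}

\title{\bf A SHORT DERIVATION OF THE POINCAR\'E-INVARIANT\\ NONLINEAR DIRAC EQUATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{INTRODUCTION}

Self-interacting spinor fields were studied by Ivanenko \cite{Iv}, Finkelstein, LeLevier and Ruderman \cite{FLR}, Heisenberg \cite{He} and G\"ursey \cite{Gu1}. Their models have the form
\begin{equation}\label{eq}
i\g_\mu\p_\mu\psi=F(\psi).
\end{equation}
Fushchych and Zhdanov asked which nonlinearities $F$ are compatible with relativity. Their answer, Theorem 1.2.1 of \cite{FZ}, is the main classification theorem of that book (see also \cite{FZ89}). It asserts that for $F$ of class $C^1$ equation (\ref{eq}) admits the Poincar\'e group $P(1,3)$ iff
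\begin{equation}\label{fz}
F=(f_1+f_2\g_4)\psi,\qquad f_j=f_j(\bar\psi\psi,\,\bar\psi\g_4\psi),\quad f_j\in C^1(\R^2,\C).
\end{equation}
The proof in \cite{FZ} writes $F=\Phi\psi$ and expands $\Phi$ in sixteen Dirac matrices. It then integrates four systems of determining PDEs, using the rank of a $(6\times8)$-matrix, and shortens the result by Fierz identities. The author knows no other proof.

Here all of this is replaced by one division of $(2\times2)$-matrices. The argument also shows that {\em the ``only if'' part of the printed statement is false}. The Majorana mass term, whose Lorentz invariance is well known (see, e.g., \cite{Ar}), is not of the form (\ref{fz}). We therefore prove the following.
\begin{itemize}
\item Under the hypotheses of \cite{FZ}, with nothing added, the invariant nonlinearities are given by (\ref{fz}) plus an analogous term in the charge-conjugate spinor (Theorem 1.1). The coefficients are as smooth as $F$ on the whole of $\R^2$.
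\item Formula (\ref{fz}) holds exactly for those invariant equations for which $F(i\psi)=iF(\psi)$ (Consequence 1.1). Thus the printed conclusion is obtained in every case in which it is true.
\end{itemize}
The companion results for the extended Poincar\'e, conformal and Galilei groups \cite[Theorems 1.2.2, 1.2.3, 4.1.5]{FZ} are treated afterwards. The proof of Theorem 1.1 does not depend on them.

The tools are old. The $(2\times2)$-matrix form of a spinor goes back to G\"ursey \cite{Gu1,Gu2} and was developed by Hestenes \cite{Hs} and Daviau; a recent exposition is \cite{MW}. Reduction of a generic spinor to a normal form underlies the polar decomposition \cite{Ta,Hs,FD}. Recovering an equivariant map from its values on a cross-section is the basic idea of moving frames \cite{FO}. For polynomial $F$ one could also appeal to the invariant theory of $SL(2)$ \cite{We}. The contribution of this paper is to apply the matrix form to the classification problem, and to use two affine cross-sections that remain regular where the polar decomposition breaks down.

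We keep the notation of \cite{FZ}. Repeated indices are summed ($\mu=0,\ldots,3$; $a=1,2,3$), the star is complex conjugation, and $\sigma_a$ are the Pauli matrices. We take
\[
\g_0=\begin{pmatrix}0&I\\ I&0\end{pmatrix},\quad
\g_a=\begin{pmatrix}0&\sigma_a\\-\sigma_a&0\end{pmatrix},\quad
\g_4=\g_0\g_1\g_2\g_3=\begin{pmatrix}iI&0\\0&-iI\end{pmatrix},
\]
\[
\bar\psi=\psi^\dagger\g_0,\qquad \tilde\psi=i\g_2\psi^*,\qquad
w_1=\bar\psi\psi,\qquad w_2=\bar\psi\g_4\psi .
\]
The standard representation of the $\g$-matrices differs from this one by a real orthogonal change of basis, so the statements of the theorems hold there too. The upper and lower halves of $\psi=(\psi^0,\psi^1,\psi^2,\psi^3)^T$ are denoted by $u,v\in\C^2$. Smoothness is meant in the real sense, and $r$ is any of $0,1,\ldots,\infty$; the case considered in \cite{FZ} is $r=1$. All groups are connected. An equation is invariant if the group takes its local solutions to solutions.

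\section{Poincar\'e-invariant spinor equations}

{\bf 1. Invariance as an algebraic condition.}\ Let $L=i\g_\mu\p_\mu$. Suppose that a change of variables $x\to x'$, $\psi'(x')=T(x)\psi(x)$ satisfies $(L\psi')(x')=R(x)(L\psi)(x)$ for all fields $\psi$, where $T,R$ are matrices. It preserves the equation $L\psi=F(\psi)$ iff
\begin{equation}\label{crit}
F(T(x)\psi)=R(x)F(\psi)\quad\mbox{for all }x,\ \psi .
\end{equation}
Indeed, (\ref{crit}) taken along a solution says precisely that its image is a solution. Moreover, some solution passes through each point $(x,\psi)$: since $\g_1$ is invertible, fields depending only on $x_1$ obey an ODE to which Peano's theorem applies.

Translations have $T=R=I$. Lorentz transformations have $T=R=S$, by the covariance of the Dirac operator. Here $S$ runs through the group generated by the exponentials of real linear combinations of $\g_0\g_a=\diag(-\sigma_a,\sigma_a)$ and $\g_a\g_b=-i\varepsilon_{abc}\diag(\sigma_c,\sigma_c)$, $a\ne b$. That is,
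\begin{equation}\label{S}
S=\diag\bigl(A,(A^\dagger)^{-1}\bigr),\qquad A\in SL(2,\C).
\end{equation}
So (\ref{eq}) is Poincar\'e-invariant iff $F(S\psi)=SF(\psi)$ for all matrices (\ref{S}).

\hd{2. Matrix form of the spinor.} Put $\epsilon=i\sigma_2$ and
\[
M(\psi)=(u,\,-\epsilon v^*)=\begin{pmatrix}\psi^0&-\psi^{3*}\\ \psi^1&\psi^{2*}\end{pmatrix}.
\]
This is a real-linear bijection of $\C^4$ onto the complex $(2\times2)$-matrices. It has the following properties, where $f,g\in\C$:
\begin{gather}
M(S\psi)=A\,M(\psi),\qquad \det M(\psi)=v^\dagger u=\tfrac12(w_1-iw_2),\label{left}\\
M\bigl((f+g\g_4)\psi\bigr)=M(\psi)\diag\bigl(f+ig,\,(f-ig)^*\bigr),\qquad
M(\tilde\psi)=-M(\psi)\sigma_1.\label{right}
\end{gather}
The first identity follows from $A\epsilon A^T=\epsilon$. The others are read off from $\bar\psi=(v^\dagger,u^\dagger)$, $\g_4\psi=(iu,-iv)$ and $\tilde\psi=(\epsilon v^*,-\epsilon u^*)$.

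\hd{3. The classification.}

\hd{Theorem 1.1.}{\em Let $F\in C^r(\C^4,\C^4)$. Equation (\ref{eq}) is invariant under $P(1,3)$ iff
\begin{equation}\label{main}
F(\psi)=(f_1+f_2\g_4)\psi+(f_3+f_4\g_4)\tilde\psi,
\end{equation}
where $f_j=f_j(w_1,w_2)$ and $f_j\in C^r(\R^2,\C)$. The functions $f_j$ are uniquely determined by $F$.}

\pf Define a map $G$ of $(2\times2)$-matrices by $G(M(\psi))=M(F(\psi))$. By (\ref{left}), invariance means that
\begin{equation}\label{equi}
G(AM)=A\,G(M),\qquad A\in SL(2,\C).
\end{equation}
By (\ref{right}), formula (\ref{main}) means that
\begin{equation}\label{K}
G(M)=M\,K(\det M),\qquad
K=\begin{pmatrix}f_1+if_2&-(f_3-if_4)^*\\ -(f_3+if_4)&(f_1-if_2)^*\end{pmatrix}.
\end{equation}
Here $K$ is an arbitrary matrix function of class $C^r$ on $\C$.

The sufficiency. Since $\det AM=\det M$, (\ref{K}) implies (\ref{equi}).

The necessity. Let $\det M=\det N=z\ne0$. Then (\ref{equi}) with $A=MN^{-1}$ gives
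\[
M^{-1}G(M)=N^{-1}G(N).
\]
This common value depends only on $z$; call it $K(z)$. Taking $N=\diag(1,z)$ and then $N=\diag(z,1)$, we find
\begin{equation}\label{rows}
K_{1j}(z)=G_{1j}\bigl(\diag(1,z)\bigr),\qquad
K_{2j}(z)=G_{2j}\bigl(\diag(z,1)\bigr),\qquad j=1,2.
\end{equation}
The right-hand sides are of class $C^r$ on all of $\C$, and we use them to define $K(0)$. Now (\ref{K}) holds for invertible $M$, and hence by continuity for all $M$. The function $K$ is forced for $z\neq0$ and is continuous, so it is unique. $\rhd$

\hd{Consequence 1.1.}{\em A function $F\in C^r(\C^4,\C^4)$ has the form $(f_1+f_2\g_4)\psi$ with $f_j=f_j(w_1,w_2)$ of class $C^r$ iff equation (\ref{eq}) is invariant under $P(1,3)$ and $F(i\psi)=iF(\psi)$. In particular, this form describes all Poincar\'e-invariant equations admitting the phase transformations $\psi\to e^{i\theta}\psi$.}

\pf The substitution $\psi\to i\psi$ fixes $w_1,w_2$. It multiplies the first term of (\ref{main}) by $i$ and the second by $-i$. So $F(i\psi)=iF(\psi)$ iff the second term vanishes. $\rhd$

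\hd{Note 1.1.} The second term cannot be omitted in general. The equation $i\g_\mu\p_\mu\psi=\tilde\psi$ is invariant by Theorem 1.1. At $\psi=(1,0,1,0)^T$ we have $\tilde\psi=(0,-1,0,1)^T$, which is not a combination of $\psi$ and $\g_4\psi$. Requiring $F=\Phi\psi$ with a smooth matrix $\Phi$ does not help, as $\Phi=\tilde\psi\bar\psi$ shows. The proof in \cite{FZ} relies on the linear independence of four bilinear vectors, one of which is $\psi^T\g_0\g_2\g_4\g_\mu\psi$. That vector is identically zero, because the matrices $\g_0\g_2\g_4\g_\mu=-\g_1\g_3\g_\mu$ are antisymmetric. The ``if'' part of the printed theorem is correct, so the equations (\ref{fz}) studied in \cite{FZ} are indeed invariant.

\hd{Note 1.2.} Formulae (\ref{rows}) compute the coefficients. With $z=(w_1-iw_2)/2$ they give
\[
f_1+if_2=F^0(1,0,z^*,0),\qquad f_1-if_2=F^2(z,0,1,0).
\]
For instance, $F=(\bar\psi\g_\mu\psi)\g^\mu\psi$ sends $(a,0,b,0)$ to $(2|a|^2b,0,2|b|^2a,0)$. Hence $f_1=w_1$ and $f_2=w_2$. This is the Fierz identity $(\bar\psi\g_\mu\psi)\g^\mu\psi=(w_1+w_2\g_4)\psi$, an ingredient of the earlier proof and a corollary of the present one.

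\hd{Note 1.3.} Suppose that $F$ is defined only for $(w_1,w_2)$ in an open set $W\subset\R^2$. Theorem 1.1 and Consequence 1.1 then hold with $f_j\in C^r(W,\C)$, by the same proofs. This covers fractional powers of the invariants.

\hd{4. Scale and conformal symmetry.} The extended Poincar\'e group $\widetilde P(1,3)$ is obtained by adding the dilations $x'=e^\theta x$, $\psi'=e^{-k\theta}\psi$, with a fixed real $k\ne0$. For the conformal group $C(1,3)$ we use the classical covariance of the linear massless operator (\cite{Di}, \cite[\S5.7]{PR}). Under a local conformal transformation with $dx'\cdot dx'=\Omega^2\,dx\cdot dx$, $\Omega>0$, one has
\begin{equation}\label{conf}
T(x)=\Omega^{-3/2}S(x),\qquad R(x)=\Omega^{-5/2}S(x),
\end{equation}
where $S(x)$ is of the form (\ref{S}).

\hd{Theorem 1.2.}{\em Let $F$ be continuous on the set $(w_1,w_2)\in W$, where $W\subset\R^2$ is an open cone. Equation (\ref{eq}) is invariant under $\widetilde P(1,3)$ iff $F$ has the form (\ref{main}) with all $f_j$ positively homogeneous of degree $1/(2k)$. It is invariant under $C(1,3)$ iff this holds with $k=3/2$.}

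\pf For a dilation, $T=s$ and $R=s^{1+1/k}$, where $s=e^{-k\theta}$. So (\ref{crit}) reads $F(s\psi)=s^{1+1/k}F(\psi)$ for all $s>0$. By the uniqueness in Theorem 1.1, this is equivalent to
\[
f_j(s^2w_1,s^2w_2)=s^{1/k}f_j(w_1,w_2).
\]
The group $C(1,3)$ contains $\widetilde P(1,3)$ with $k=3/2$, which gives the necessity in the second assertion. Conversely, for such $F$ we have $F(\Omega^{-3/2}S\psi)=\Omega^{-5/2}SF(\psi)$, which is (\ref{crit}) for (\ref{conf}). $\rhd$

\medskip
Where $w_1>0$ and $w_2\ne0$, homogeneity means that $f_j=w_1^{1/(2k)}h_j(w_1/w_2)$. For $f_3=f_4=0$ these are the nonlinearities of \cite[Theorems 1.2.2, 1.2.3]{FZ}.

\section{Galilei-invariant spinor equations}

Put $n=\g_0+\g_4$ and $w_3=\bar\psi n\psi$. The Galilean counterpart of (\ref{eq}) is
\begin{equation}\label{gal}
L\psi\equiv\{-in\p_t+i\g_a\p_a+m(\g_0-\g_4)\}\psi=F(\psi).
\end{equation}
The group $G(1,3)$ is generated by the following transformations:
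\begin{itemize}
\item translations;
\item rotations, with $T=\diag(U,U)$, $U\in SU(2)$;
\item phase transformations, with $T=e^{i\theta}$;
\item boosts $x_a'=x_a+\theta_at$, with $T=e^{-im(2\theta_ax_a+t\theta_a\theta_a)}B$, where $B=I-\frac12n\g_a\theta_a$.
\end{itemize}
For $m\ne0$ the phase transformations are commutators of boosts and translations. For $m=0$ we include them by definition. The Galilei covariance of the linear operator $L$ \cite{LL} means that $R=T$ in each case. Criterion (\ref{crit}) applies to (\ref{gal}) with the same proof. So invariance means that $F$ commutes with the group $H$ generated by the matrices $e^{i\theta}$, $\diag(U,U)$ and $B$.

\hd{Theorem 2.1} (cf.\ \cite[Theorem 4.1.5]{FZ}){\bf .} {\em Let $F\in C^r(\C^4,\C^4)$. Equation (\ref{gal}) is invariant under $G(1,3)$ iff on the dense set $w_3>0$
\begin{equation}\label{galF}
F=(f_1+f_2n)\psi,\qquad f_j=f_j(w_1,w_3),\quad f_j\in C^r(\R\times(0,\infty),\C).
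\end{equation}}

\pf Use the coordinates $p=u-iv$, $q=(v-iu)/2$. In them $w_3=p^\dagger p$ and $w_1=2\operatorname{Re}p^\dagger q$, while $n$, the rotations and $B$ send $(p,q)$ respectively to
\[
(0,p),\qquad (Up,Uq),\qquad \bigl(p,\;q-\tfrac i2\theta_a\sigma_ap\bigr).
\]

The sufficiency. The group $H$ preserves $w_1,w_3$ and commutes with $n$. So $F$ commutes with $H$ where $w_3>0$, and by continuity everywhere.

The necessity. Let $\rho=\sqrt{w_3}>0$. A rotation brings $p$ to $(\rho,0)$. Then $B$ adds $-\frac i2\rho(\theta_3,\theta_1+i\theta_2)$ to $q$, so we can make $q$ equal to $(w_1/(2\rho),0)$. Call the resulting spinor $\psi_w$; it depends smoothly on $(w_1,w_3)$.

The rotation $U=\diag(i,-i)$ followed by the phase $-i$ acts as $\sigma_3$ on both $p$ and $q$. It fixes $\psi_w$, and hence it fixes $F(\psi_w)$. Its fixed space is two-dimensional, with basis $\psi_w,\ n\psi_w$. Therefore $F(\psi_w)=f_1\psi_w+f_2n\psi_w$ with coefficients of class $C^r$. Applying $H$ gives (\ref{galF}). $\rhd$

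\hd{Note 2.1.} The functions $f_j$ need not extend to $w_3=0$. For example, $F=w_1^3w_3^{-1}n\psi$ extends to a $C^1$ function on $\C^4$, although $f_2$ is unbounded near the origin. For $m=0$ the phase transformations cannot be left out, since $(p,q)\to(\epsilon p^*,\epsilon q^*)$ commutes with the rotations and with $B$ but is not of the form (\ref{galF}).

\renewcommand{\refname}{BIBLIOGRAPHY}
\begin{thebibliography}{99}

\bibitem{Ar} H.~Arod\'z, Relativistic quantum mechanics of the Majorana particle, arXiv:2002.07482.

\bibitem{Di} P.A.M.~Dirac, Wave equations in conformal space, Ann. Math. {\bf 37} (1936), 429--442.

\bibitem{FD} L.~Fabbri and G.~De Maria, Polar form of the Dirac operator in low-dimensional space-times, arXiv:2607.14752.

\bibitem{FO} M.~Fels and P.J.~Olver, Moving coframes II, Acta Appl. Math. {\bf 55} (1999), 127--208.

\bibitem{FLR} R.~Finkelstein, R.~LeLevier and M.~Ruderman, Nonlinear spinor fields, Phys. Rev. {\bf 83} (1951), 326--332.

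\bibitem{FZ89} W.I.~Fushchych and R.Z.~Zhdanov, Symmetry and exact solutions of nonlinear spinor equations, Phys. Rep. {\bf 172} (1989), 123--174.

\bibitem{FZ} W.~Fushchych and R.~Zhdanov, {\em Symmetries and Exact Solutions of Nonlinear Dirac Equations}, Mathematical Ukraina Publisher, Kyiv, 1997; arXiv:math-ph/0609052.

\bibitem{Gu1} F.~G\"ursey, On a conform-invariant spinor wave equation, Nuovo Cimento {\bf 3} (1956), 988--1006.

\bibitem{Gu2} F.~G\"ursey, Relation of charge independence and baryon conservation to Pauli's transformation, Nuovo Cimento {\bf 7} (1958), 411--415.

\bibitem{He} W.~Heisenberg, Quantum theory of fields and elementary particles, Rev. Mod. Phys. {\bf 29} (1957), 269--278.

\bibitem{Hs} D.~Hestenes, Real spinor fields, J. Math. Phys. {\bf 8} (1967), 798--808.

\bibitem{Iv} D.D.~Ivanenko, Phys. Z. Sowjetunion {\bf 13} (1938), 141.

\bibitem{LL} J.-M.~L\'evy-Leblond, Nonrelativistic particles and wave equations, Commun. Math. Phys. {\bf 6} (1967), 286--311.

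\bibitem{MW} J.~Morrill i Gavarr\'o and M.~Westdickenberg, A hydrodynamics formulation for a nonlinear Dirac equation, arXiv:2603.04326.

\bibitem{PR} R.~Penrose and W.~Rindler, {\em Spinors and Space-Time}, Vol.~1, Cambridge University Press, 1984.

\bibitem{Ta} T.~Takabayasi, Relativistic hydrodynamics of the Dirac matter, Prog. Theor. Phys. Suppl. {\bf 4} (1957), 1--80.

\bibitem{We} H.~Weyl, {\em The Classical Groups}, Princeton University Press, 1939.

\end{thebibliography}
\end{document}
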